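\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{mydef}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\VV}{\mathbb V}
\newcommand{\M}{\mathcal M}
\newcommand{\tc}{\widetilde\chi}
\newcommand{\tw}{\widetilde w}
\newcommand{\te}{\widetilde e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dvr}{div}

\title[Global well-posedness of a phase field model for damage]{Global existence and uniqueness of strong solutions to a phase field model for damage and fracture in viscoelastic solids}
\author{Claude}
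\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove global existence and uniqueness for a phase field model of irreversible damage in a Kelvin--Voigt solid with damage dependent viscosity. The result holds in smooth bounded domains of every dimension, in particular in 3D, for regular data of any size, and with the ordinary Laplacian in the flow rule. It covers the viscous flow rule of Fr\'emond and Nedjar and the rate independent one of Larsen, Ortner and S\"uli. Every weak solution turns out to be strong. The proof starts from the Meyers--Gr\"oger estimate for measurable coefficients, as used by Kalousek, Mitra and Schl\"omerkemper for magnetic fluids. A one-sided inequality for the phase field then raises the integrability exponent from slightly above two to any finite value.
\end{abstract}

\maketitle

\section{Introduction}
This paper studies the evolution of damage in a viscoelastic body that occupies a bounded domain $\Omega\subset\R^d$, $d\ge2$, with boundary of class $C^\infty$. The case of main interest is $d=3$. We write $\partial\Omega=\Gamma_D\cup\Gamma_N$ with disjoint closed sets $\Gamma_D,\Gamma_N$, one of which may be empty. We fix $T>0$ and put $Q_T=\Omega\times(0,T)$.

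The unknowns are the displacement $u:Q_T\to\R^d$ and the phase field $\chi:Q_T\to[0,1]$, which equals $1$ in sound material and $0$ in fully damaged material. With $e(u)=\frac12(\nabla u+\nabla u^\top)$, the stress and the elastic energy density of the sound material are
\begin{equation}\label{stress}
\Sigma=a(\chi)\CC e(u)+b(\chi)\VV e(u_t),\qquad w=\tfrac12\,\CC e(u):e(u).
\end{equation}
The system is
\begin{equation}\label{sys}
\left\{\begin{aligned}
&u_{tt}-\dvr\Sigma=f&&\text{in }Q_T,\\
&\tau\chi_t+\partial I(\chi_t)-\Delta\chi+a'(\chi)w+\Psi'(\chi)\ni0&&\text{in }Q_T,\\
&u=0\text{ on }\Gamma_D,\quad\Sigma n=g\text{ on }\Gamma_N,\quad\partial_n\chi=0\text{ on }\partial\Omega&&\text{for }t\in(0,T),\\
&(u,u_t,\chi)(\cdot,0)=(u_0,v_0,\chi_0)&&\text{in }\Omega.
\end{aligned}\right.
\end{equation}
Here $\tau\ge0$ is a constant and $I$ is the indicator function of $(-\infty,0]$. The term $\partial I(\chi_t)$ forbids healing. For $\tau>0$ this is a model of Fr\'emond--Nedjar type \cite{FN96}. For $\tau=0$ it is the dynamic fracture model of Larsen, Ortner and S\"uli \cite{LOS10}.

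In three dimensions, global weak solutions are known for both models, and for $\tau>0$ there are local strong solutions \cite{LOS10,LRR24}. To our knowledge it has remained open whether strong solutions exist for all times and whether weak solutions are unique. We answer both questions affirmatively. Section~\ref{s:main} states the result and Section~\ref{s:ideas} explains the method. Sections~\ref{s:phys} and~\ref{s:bib} discuss the model and earlier work.

\subsection{Functional framework and main result}\label{s:main}
\subsubsection{Functional settings}
We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and set
\[
V=\{\varphi\in W^{1,2}(\Omega;\R^d):\varphi=0\text{ on }\Gamma_D\},\qquad
W^{2,p}_n=\{\psi\in W^{2,p}(\Omega):\partial_n\psi=0\text{ on }\partial\Omega\}.
\]
For $z=(x,t)\in\overline\Omega\times(-\infty,T]$ we use the backward cylinders
\[
P_r(z)=\Omega_r(x)\times(t-r^2,t),\qquad\Omega_r(x)=\Omega\cap B_r(x).
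\]
The letter $C$ denotes constants that depend only on the data of \eqref{sys}, unless we say otherwise. Phase fields are always extended by $\chi_0$ to negative times.

\subsubsection{Existence and uniqueness}
\begin{assumption}\label{ass}
The tensors $\CC,\VV$ are constant, symmetric and positive definite on symmetric matrices. The functions $a,\Psi\in C^3([0,1])$ and $b\in C^{0,1}([0,1])$ satisfy
\begin{equation}\label{coef}
a\ge0,\qquad a'(0)=0,\qquad a''\ge0,\qquad\Psi'(0)\le0,\qquad0<b_0\le b\le b_1 .
\end{equation}
We put $\kappa=\min\Psi''$. The force $f$ is bounded, $g$ is Lipschitz on $\Gamma_N\times[0,T]$, and
\[
u_0,v_0\in V\cap W^{1,\infty}(\Omega),\qquad\chi_0\in W^{2,2}_n,\qquad\Delta\chi_0\in L^\infty(\Omega),\qquad0\le\chi_0\le1 .
\]
If $\tau=0$ we also require that $\kappa>0$ and that the initial state is stable:
\begin{equation}\label{stable}
-\Delta\chi_0+a'(\chi_0)w_0+\Psi'(\chi_0)\le0,\qquad w_0=\tfrac12\CC e(u_0):e(u_0).
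\end{equation}
\end{assumption}

\begin{remark}
The ratio $b_1/b_0$ is arbitrary, $b$ need not be monotone, and $a(0)=0$ is allowed. The standard example is $a(s)=s^2+\eta$, $b=ka$, $\Psi(s)=\ell(1-s)^2$ with $\eta,k,\ell>0$. For $\tau>0$ one may also take $\Psi(s)=\ell(1-s)$.
\end{remark}

The work of the loads and the total energy are
\[
\langle\mathcal L,\varphi\rangle=\int_\Omega f\cdot\varphi+\int_{\Gamma_N}g\cdot\varphi,\qquad
E_{tot}=\int_\Omega\Bigl(\tfrac12|u_t|^2+\tfrac12|\nabla\chi|^2+a(\chi)w+\Psi(\chi)\Bigr).
\]
We denote by $E_0$ the energy of the initial data. The following notion of solution is of the type used in \cite{HK11,LOS10,LRR24}.

\begin{mydef}[Weak solutions]\label{def}
Let $u\in W^{1,2}(0,T;V)\cap W^{2,2}(0,T;V')$ with $u(0)=u_0$, $u_t(0)=v_0$. Let $\chi\in L^\infty(0,T;W^{1,2}(\Omega))$ with $0\le\chi(t)\le\chi(s)\le\chi_0$ for a.e.\ $s<t$. If $\tau>0$, let also $\chi_t\in L^2(Q_T)$ and $\chi(0)=\chi_0$. The pair $(u,\chi)$ is a weak solution of \eqref{sys} if for a.e.\ $t\in(0,T)$
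\begin{gather}
\langle u_{tt},\varphi\rangle+\int_\Omega\Sigma:e(\varphi)=\langle\mathcal L,\varphi\rangle\qquad\text{for all }\varphi\in V,\label{mom}\\
\int_\Omega\Bigl(\tau\chi_t\psi+\nabla\chi\cdot\nabla\psi+\bigl(a'(\chi)w+\Psi'(\chi)\bigr)\psi\Bigr)\le0\qquad\text{for all }0\le\psi\in W^{1,2}\cap L^\infty,\label{vi}\\
E_{tot}(t)+\int_{Q_t}\bigl(b(\chi)\VV e(u_t):e(u_t)+\tau\chi_t^2\bigr)\le E_0+\int_0^t\langle\mathcal L,u_t\rangle .\label{en}
\end{gather}
Terms with the factor $\tau$ are omitted when $\tau=0$.
\end{mydef}

\begin{theorem}\label{main}
Let $d\ge2$, $T>0$, $\tau\ge0$, and let Assumption~\ref{ass} hold. Then \eqref{sys} has exactly one weak solution. For every $p<\infty$ it satisfies
\begin{gather}
u\in W^{2,2}(0,T;L^2(\Omega))\cap W^{1,\infty}(0,T;V),\qquad\nabla u_t\in L^p(Q_T),\label{regu}\\
\chi\in W^{1,2}(0,T;W^{1,2}(\Omega))\cap L^p(0,T;W^{2,p}_n),\qquad\nabla\chi\in L^\infty(Q_T),\qquad\chi_t\in L^p(0,T;L^\infty(\Omega)).\label{regchi}
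\end{gather}
Moreover:

\noindent$(i)$ The solution is strong. That is, $\dvr\Sigma\in L^2(Q_T)$, and \eqref{sys}$_1$ and \eqref{sys}$_2$ hold a.e.\ in $Q_T$.

\noindent$(ii)$ Equality holds in \eqref{en} for every $t\in[0,T]$.

\noindent$(iii)$ Suppose that $\kappa>0$ and \eqref{stable} hold, and let $(u^\tau,\chi^\tau)$ be the solution for the parameter $\tau\ge0$. Then, with $C$ independent of $\tau$,
\[
\|u^\tau-u^0\|_{W^{1,2}(0,T;V)}+\|\chi^\tau-\chi^0\|_{L^\infty(0,T;W^{1,2}(\Omega))}\le C\sqrt\tau .
\]
\end{theorem}

The theorem does not cover vanishing Kelvin--Voigt viscosity, the model without inertia, nonsmooth potentials $\Psi$, or boundaries on which $\Gamma_D$ and $\Gamma_N$ meet.

\subsection{Ideas of proof and related discussion}\label{s:ideas}
The energy controls the driving force $a'(\chi)w$ only in $L^1(\Omega)$. Kalousek, Mitra and Schl\"omerkemper \cite{KMS21} met the same difficulty in a model for magnetic fluids, where the equation for the order parameter $\phi$ contains $\xi'(\phi)|\nabla M|^2$. They apply the estimate of Meyers and Gr\"oger \cite{Mey63,Gro89} to the operator $\dvr(\xi(\phi)\nabla M)$. This estimate needs only upper and lower bounds on the coefficient. The resulting higher integrability of $\nabla M$ is then fed into an $L^q$ estimate for $\phi$. We follow this route, with $(u_t,\chi,b)$ in the roles of $(M,\phi,\xi)$.

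The Meyers exponent is only slightly larger than two. To make $\chi$ continuous one needs roughly $\nabla u\in L^p$ with $p>d$. The De Giorgi--Nash theorem cannot close this gap, because \eqref{sys}$_1$ is a system. We close it by using a sign. Since $a'(\chi)w\ge0$ and $\chi_t\le0$, the flow rule gives
\begin{equation}\label{sub}
\tau_*\chi_t-\Delta\chi\le L,\qquad\tau_*=\max\{\tau,1\},\qquad L=\max\{\max|\Psi'|,\|\Delta\chi_0\|_\infty\},
\end{equation}
however large the strain is. A bounded function with this property need not be continuous. But at each point it is close in mean to a constant on all dyadic scales except at most $N$, and $N$ depends neither on the point nor on the function (Lemma~\ref{count}).

On each of the remaining scales, the Meyers estimate shows that $u_t$ is close to a solution of a system with constant coefficients. The $N$ exceptional scales cost only a fixed factor. This gives a Morrey bound on $\nabla u_t$ that uses no modulus of continuity of $b(\chi)$ (Proposition~\ref{morrey}). The Morrey bound makes $\chi$ Lipschitz in space (Proposition~\ref{flow}), and then the full $L^p$ theory applies. A fixed point argument gives a global strong solution, and a relative energy inequality shows that there is no other weak solution.

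Several tools come from earlier work. Applying the weak Harnack inequality to the distance from the local supremum is a classical device for diagonal elliptic systems and harmonic maps \cite{Caf82,GH82}. Counting exceptional scales by a monotone quantity is in the spirit of \cite{CN13}. The $L^p$ estimate follows the method of \cite{CP98,AM07}. Obstacle problems and Lewy--Stampacchia bounds were used for irreversible evolutions in \cite{AK19}, and relative energies were used for damage in \cite{LRR24}. The step that we believe to be new for this problem is the uniform Morrey bound, which replaces the continuity of the phase field by \eqref{sub}.

\subsection{Physical background and comments on the model}\label{s:phys}
The stored energy is the functional of Ambrosio and Tortorelli \cite{AT90} in linearized elasticity,
\[
\int_\Omega\bigl(a(\chi)w+\tfrac12|\nabla\chi|^2+\Psi(\chi)\bigr).
\]
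Its last two terms approximate the area of a crack. The dissipation potential is
\[
\int_\Omega\bigl(\tfrac12b(\chi)\VV e(u_t):e(u_t)+\tfrac\tau2\chi_t^2+I(\chi_t)\bigr).
\]
Balancing inertial, conservative and dissipative forces gives \eqref{sys}. The sign $a'\ge0$, which follows from \eqref{coef}, says that damage softens the material. The dependence of $b$ on $\chi$ reduces the viscous stress transmitted across a crack. The conditions $a'(0)=0$ and $\Psi'(0)\le0$ keep $\chi$ nonnegative without a further constraint.

For $\tau=0$ the stored energy is convex in $\chi$. In this case \eqref{vi} says that $\chi(t)$ minimizes it among all phase fields below $\chi(t)$, which is the crack stability condition of \cite{LOS10}.

\subsection{Bibliographical remarks}\label{s:bib}
Local existence for Fr\'emond's model in three dimensions was proved in \cite{BS04,BSS05}. Heinemann and Kraus \cite{HK11} introduced the formulation by a one-sided variational inequality and an energy inequality. Much of the global theory replaces $-\Delta\chi$ by a $p$-Laplacian with $p>d$ or by a fractional operator of higher order, so that finite energy forces $\chi$ to be continuous; see for instance \cite{HK11,KRZ13,RR14}.

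With the ordinary Laplacian, Farshbaf-Shaker and Heinemann \cite{FH15} obtained global strong solutions and a uniqueness result in two dimensions. Meyers estimates are central to the planar quasistatic theory in \cite{KRZ13,KN17}. For the dynamic problem with $\tau=0$, existence was proved in \cite{LOS10}. Related existence results, for viscous and for rate independent flow rules, are in \cite{TT21}.

The closest work that we know is that of Lasarzik, Rocca and Rossi \cite{LRR24}. For $\tau>0$, and for more general potentials than ours, they prove global existence of weak solutions, local existence of strong solutions, and weak--strong uniqueness for as long as the strong solution exists. Under Assumption~\ref{ass}, Theorem~\ref{main} removes the restriction to short times and includes the case $\tau=0$.

\section{The momentum equation with a given phase field}\label{s:lin}
Let $\beta$ be measurable on $\Omega\times(-\infty,T)$ with $b_0\le\beta\le b_1$. We first study the linear problem
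\begin{equation}\label{lin}
\langle y_t,\varphi\rangle+\int_\Omega\beta\,\VV e(y):e(\varphi)=\int_\Omega(F:\nabla\varphi+f_1\cdot\varphi)\quad\text{for all }\varphi\in V,\qquad y(0)=0 .
\end{equation}
We put $H=|F|+|f_1|$. If $H\in L^2(Q_T)$, Korn's inequality gives a unique solution $y\in L^2(0,T;V)\cap W^{1,2}(0,T;V')$, and
\begin{equation}\label{L2}
\|\nabla y\|_{L^2(Q_t)}\le C\|H\|_{L^2(Q_t)}\qquad\text{for all }t\le T .
\end{equation}
We extend $y$, $F$ and $f_1$ by zero to negative times, so that the equation holds on $(-\infty,T)$.

Let $V_r(x)$ be the space of all $\varphi\in V$ that vanish outside $B_r(x)$. We fix $r_0\in(0,1]$ so small that the following holds for $x\in\overline\Omega$ and $r\le8r_0$. The ball $B_r(x)$ meets at most one of $\Gamma_D,\Gamma_N$, the Sobolev--Poincar\'e inequalities hold on $\Omega_r(x)$ with uniform constants, and
\begin{equation}\label{korn}
r^{-1}\|\varphi\|_2+\|\nabla\varphi\|_2\le C\|e(\varphi)\|_2\qquad\text{for }\varphi\in V_r(x).
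\end{equation}
The last inequality follows for small $r$ from Korn's inequality in $\Omega$ and $\|\varphi\|_2\le Cr\|\nabla\varphi\|_2$.

\subsection{Local estimates for a measurable viscosity}
We call $y$ a \emph{homogeneous solution} in $P_r(z)$, $z=(x,t)$, if $y\in L^2(t-r^2,t;V)$ satisfies the equation in \eqref{lin} with $H=0$ for all test functions in $V_r(x)$. The next lemma is classical. Its first part is the parabolic form of the Meyers estimate \cite{GS82}. We recall the argument because we need it up to the boundary.

\begin{lemma}\label{meyers}
There are $q>2$ and $C$, depending only on $\Omega,\VV,b_0,b_1$, such that every homogeneous solution in $P_r(z)$, $r\le r_0$, satisfies
\begin{equation}\label{rh}
\Bigl(\fint_{P_{r/2}(z)}|\nabla y|^q\Bigr)^{1/q}\le C\Bigl(\fint_{P_r(z)}|\nabla y|^2\Bigr)^{1/2}.
\end{equation}
If $\beta$ is constant, \eqref{rh} holds with $q=\infty$.
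\end{lemma}

\begin{proof}
Consider cylinders $P_\rho=P_\rho(x',t')$ with $B_{8\rho}(x')\subset B_r(x)$ and $P_{8\rho}\subset P_r(z)$. Let $\eta\in C_c^\infty(B_{2\rho}(x'))$ be a standard cutoff function that equals $1$ on $B_\rho(x')$. Put $k(t)=0$ if $B_{2\rho}(x')$ meets $\Gamma_D$. Otherwise let $k(t)$ be the mean of $y(t)$ with weight $\eta$.

Test the equation with $\eta^2(y-k(t'))$ times a cutoff in time, and apply \eqref{korn} to $\eta(y-k(t'))$. This gives
\begin{equation}\label{cacc}
\rho^{-2}\sup_{t'-\rho^2<t<t'}\fint_{\Omega_\rho}|y-k(t')|^2+\fint_{P_\rho}|\nabla y|^2\le C\rho^{-2}\fint_{P_{2\rho}}|y-k(t')|^2 .
\end{equation}
Let $s=2d/(d+2)$. Testing with constant vectors times $\eta$, and using the Sobolev--Poincar\'e inequality, we find
\begin{equation}\label{poin}
|k(t)-k(t')|\le C\rho\fint_{P_{2\rho}}|\nabla y|,\qquad\|y(t)-k(t)\|_{L^2(\Omega_{2\rho})}\le C\|\nabla y(t)\|_{L^s(\Omega_{4\rho})}.
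\end{equation}
Hence the right hand side of \eqref{cacc} is at most $C\fint_{P_{4\rho}}|\nabla y|^2$. The same bound with $2\rho$ in place of $\rho$ yields
\[
\sup_t\fint_{\Omega_{2\rho}}|y-k(t)|^2\le C\rho^2J,\qquad J=\fint_{P_{8\rho}}|\nabla y|^2 .
\]
Split the square of the norm $\|y(t)-k(t)\|_{L^2(\Omega_{2\rho})}$ into the powers $2-s$ and $s$. Estimate the first by the last display and the second by \eqref{poin}. Then \eqref{cacc} gives, for every $\eps>0$,
\[
\fint_{P_\rho}|\nabla y|^2\le CJ^{1-s/2}\fint_{P_{8\rho}}|\nabla y|^s\le\eps J+C_\eps\Bigl(\fint_{P_{8\rho}}|\nabla y|^s\Bigr)^{2/s}.
\]
Flatten the boundary, and reflect $|\nabla y|$ across it and across the top of $P_r(z)$. Gehring's lemma in the parabolic form of \cite{GS82} then gives \eqref{rh}.

If $\beta$ is constant, difference quotients in time are again homogeneous solutions. Thus \eqref{cacc} bounds all time derivatives of $y$ on smaller cylinders. Apply local elliptic regularity for the Dirichlet or traction problem \cite[Theorem 4.18]{McL00} repeatedly to $\beta\dvr(\VV e(y))=y_t$ and its time derivatives. After rescaling, Sobolev's embedding gives
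\[
\sup_{P_{\rho/2}}|\nabla y|^2\le C\rho^{-2}\fint_{P_{2\rho}}|y-k(t')|^2 .
\]
We conclude by \eqref{poin} and a covering argument.
\end{proof}

We measure the oscillation of the coefficient by
\[
\omega(z,r)=\min_{\bar\beta\in[b_0,b_1]}\fint_{P_r(z)}|\beta-\bar\beta|,
\]
and we put $\sigma=1-2/q>0$. The next lemma is where $q>2$ is used: it turns smallness of the oscillation in mean into smallness in energy.

\begin{lemma}\label{comp}
Let $y$ solve \eqref{lin} and let $P_r=P_r(z)$ with $r\le r_0$. There is a function $\bar y$ on $P_{r/2}$ such that
\[
\sup_{P_{r/4}}|\nabla\bar y|^2\le C\fint_{P_r}(|\nabla y|^2+H^2),\qquad
\fint_{P_{r/2}}|\nabla(y-\bar y)|^2\le C\fint_{P_r}\bigl(\omega(z,r)^\sigma|\nabla y|^2+H^2\bigr).
\]
\end{lemma}

\begin{proof}
Let $y_1$ solve the equation in \eqref{lin} with $V$ replaced by $V_r(x)$ and with zero initial value at time $t-r^2$. By \eqref{korn}, $\int_{P_r}|\nabla y_1|^2\le C\int_{P_r}H^2$. The difference $y_2=y-y_1$ is a homogeneous solution in $P_r$.

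Let $\bar\beta$ attain the minimum in $\omega(z,r)$. Let $y_3$ solve the analogous problem in $P_{r/2}$, with coefficient $\bar\beta$ and data $F=(\bar\beta-\beta)\VV e(y_2)$, $f_1=0$. H\"older's inequality and \eqref{rh} give
\[
\fint_{P_{r/2}}|\nabla y_3|^2\le C\Bigl(\fint_{P_{r/2}}|\beta-\bar\beta|^{2/\sigma}\Bigr)^\sigma\Bigl(\fint_{P_{r/2}}|\nabla y_2|^q\Bigr)^{2/q}\le C\omega(z,r)^\sigma\fint_{P_r}|\nabla y_2|^2 .
\]
The function $\bar y=y_2-y_3$ is a homogeneous solution in $P_{r/2}$ with the constant coefficient $\bar\beta$. Both claims now follow from the last part of Lemma~\ref{meyers} and from $y-\bar y=y_1+y_3$.
\end{proof}

\subsection{The number of scales on which the phase field oscillates}
Let $\mathcal A$ be the set of continuous functions $\chi:\overline\Omega\times(-\infty,T]\to[0,1]$ with $\nabla\chi\in L^\infty$ and $\chi=\chi_0$ for $t\le0$ that satisfy \eqref{sub} in the sense that
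\begin{equation}\label{subw}
\iint(-\tau_*\chi\psi_t+\nabla\chi\cdot\nabla\psi)\le L\iint\psi\qquad\text{for all }0\le\psi\in C_c^\infty(\overline\Omega\times(-\infty,T)).
\end{equation}
We use the weak Harnack inequality \cite{Tru68,Lie96} in the following form. Let $r\le r_0$, and let $U\ge0$ be a weak supersolution of $\tau_*\partial_t-\Delta$ in $P_{2r}(z)$, with the homogeneous Neumann condition on $\partial\Omega$. Then for each integer $m\ge1$
\begin{equation}\label{harn}
\frac1{|P_r(z)|}\int_{t-r^2}^{t-2\cdot4^{-m}r^2}\!\!\int_{\Omega_r(x)}U\le C_m\inf_{P_{2^{-m}r}(z)}U,
\end{equation}
where $C_m$ depends only on $m$, $\tau_*$ and $\Omega$. Near the boundary, this follows from the interior inequality by flattening and even reflection.

\begin{lemma}\label{count}
For every $\eps>0$ there is $N=N(\eps,L,\tau_*,\Omega)$ with the following property. Let $\chi\in\mathcal A$ and $z\in\overline\Omega\times(-\infty,T]$, and put $r_j=2^{-j}r_0$ and $M_j=\sup_{P_{r_j}(z)}\chi$. Then
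\[
\fint_{P_{r_j}(z)}|\chi-M_{j-1}|\le\eps
\]
for all but at most $N$ integers $j\ge1$.
\end{lemma}

\begin{proof}
Let $z=(x,t)$ and choose $m$ with $2\cdot4^{-m}\le\eps/2$. The function
\[
U(x',t')=M_{j-1}-\chi(x',t')+L\tau_*^{-1}(t'-t+r_{j-1}^2)
\]
is a nonnegative supersolution in $P_{r_{j-1}}(z)$. The part of $P_{r_j}(z)$ omitted on the left of \eqref{harn} has relative measure at most $\eps/2$, and $0\le M_{j-1}-\chi\le1$ there. Hence
\[
\fint_{P_{r_j}(z)}|\chi-M_{j-1}|\le\frac\eps2+C_m\bigl(M_{j-1}-M_{j+m}+Lr_{j-1}^2\bigr).
\]
The sequence $M_j$ is nonincreasing and lies in $[0,1]$. Therefore the terms in parentheses are nonnegative, and their sum over $j$ is at most $m+1+2L$. We can take $N=2C_m(m+1+2L)/\eps$.
\end{proof}

\subsection{Global estimates}
For a function $G$ that vanishes at negative times we define the Morrey norm
\[
\|G\|_{\M,t}^2=\sup\Bigl\{r^{-\lambda}\int_{P_r(z)}|G|^2:\ z\in\overline\Omega\times(-\infty,t],\ r\le r_0\Bigr\},\qquad\lambda=d+\tfrac32 .
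\]
It satisfies $\|G\|_{L^2(Q_t)}\le C\|G\|_{\M,t}$ and $\|G\|_{\M,t}\le C\|G\|_{L^\infty(Q_t)}$. The next proposition is the central estimate of the paper.

\begin{prop}\label{morrey}
Let $\beta=b(\chi)$ with $\chi\in\mathcal A$. Then the solution of \eqref{lin} satisfies
\[
\|\nabla y\|_{\M,t}\le C\|H\|_{\M,t}\qquad\text{for all }t\le T,
\]
and $C$ does not depend on $\chi$.
\end{prop}

\begin{proof}
Fix $z\in\overline\Omega\times(-\infty,t]$ and let $\vartheta\le1/4$ be a power of $1/2$. By Lemma~\ref{comp}, for $r\le r_0$,
\[
\int_{P_{\vartheta r}(z)}|\nabla y|^2\le C_1\bigl(\vartheta^{d+2}+\omega(z,r)^\sigma\bigr)\int_{P_r(z)}|\nabla y|^2+C_1\int_{P_r(z)}H^2 .
\]
Since $\lambda<d+2$, we can fix $\vartheta$ with $C_1\vartheta^{d+2}\le\vartheta^\lambda/4$. Put
\[
\rho_i=\vartheta^ir_0,\qquad Y_i=\rho_i^{-\lambda}\int_{P_{\rho_i}(z)}|\nabla y|^2,\qquad Y_*=2C_1\vartheta^{-\lambda}\|H\|_{\M,t}^2 .
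\]
Call an index $i\ge0$ good if $C_1\omega(z,\rho_i)^\sigma\le\vartheta^\lambda/4$. As $b$ is Lipschitz, Lemma~\ref{count} shows that at most $N+1$ indices are not good, with $N$ independent of $z$ and $\chi$.

For a good index we have $Y_{i+1}\le\frac12(Y_i+Y_*)$. For any index we trivially have $Y_{i+1}\le\vartheta^{-\lambda}Y_i$. So $\max\{Y_i,Y_*\}$ does not increase at a good index, and it grows at most by the factor $\vartheta^{-\lambda}$ at any other index. Thus
\[
Y_i\le\vartheta^{-\lambda(N+1)}\max\{Y_0,Y_*\}\qquad\text{for all }i .
\]
By \eqref{L2}, $Y_0\le C\|H\|_{\M,t}^2$. Passing to intermediate radii costs one more factor $\vartheta^{-\lambda}$.
\end{proof}

\begin{prop}\label{Lp}
Let $\beta$ be uniformly continuous and $2<p<\infty$. Then the solution of \eqref{lin} satisfies $\|\nabla y\|_{L^p(Q_t)}\le C\|H\|_{L^p(Q_t)}$ for all $t\le T$. Here $C$ also depends on $p$ and on the modulus of continuity of $\beta$.
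\end{prop}

\begin{proof}
We work in $X=\Omega\times(-\infty,t)$ with the metric $\max\{|x-x'|,|s-s'|^{1/2}\}$, for which Lebesgue measure is doubling. Denote its balls by $\mathcal B(z,r)$. If $z=(x,s)$ and $\hat z=(x,\min\{s+r^2,t\})$, then
\[
\mathcal B(z,r)\subset P_{2r}(\hat z),\qquad P_{8r}(\hat z)\subset\mathcal B(z,8r).
\]
Let $\eps\in(0,1)$, and choose $\bar r\le r_0$ such that $\omega(\cdot,r)^\sigma\le\eps$ for $r\le\bar r$. Put $\Phi=|\nabla y|^2$ and $G=\Phi+H^2/\eps$. Let $\mu_0$ be the supremum of the averages of $G$ over balls of radius at least $\bar r/40$. By \eqref{L2}, $\mu_0\le C(\eps,\bar r)\|H\|_{L^2(Q_t)}^2$.

Let $\mu>\mu_0$. Almost every point of $\{G>\mu\}$ is the center of a largest ball on which $G$ has average $\mu$, and its radius is less than $\bar r/40$. By Vitali's lemma there are disjoint such balls $\mathcal B_i$ whose enlargements $5\mathcal B_i$ cover $\{G>\mu\}$ up to a null set. The average of $G$ over $40\mathcal B_i$ is at most $\mu$. Hence Lemma~\ref{comp} gives functions $\bar y_i$ with
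\[
|\nabla\bar y_i|^2\le C_2\mu\ \text{ on }5\mathcal B_i,\qquad\int_{5\mathcal B_i}|\nabla(y-\bar y_i)|^2\le C\eps\mu|\mathcal B_i|,
\]
where $C_2\ge1$ and $C$ do not depend on $\eps$.

On $5\mathcal B_i\cap\{\Phi>4C_2\mu\}$ we have $\Phi\le4|\nabla(y-\bar y_i)|^2$. Also $\mu|\mathcal B_i|\le2\int_{\mathcal B_i\cap\{G>\mu/2\}}G$. Summing over $i$ gives
\[
\int_{\{\Phi>4C_2\mu\}}\Phi\le C\eps\int_{\{G>\mu/2\}}G\le C\eps\int_{\{\Phi>\mu/4\}}\Phi+C\int_{\{H^2>\eps\mu/4\}}H^2 .
\]
Multiply by $\mu^{p/2-2}$ and integrate over $(\mu_0,m)$. The finite quantity $S(m)=\int_0^m\mu^{p/2-2}\int_{\{\Phi>\mu\}}\Phi\,d\mu$ then satisfies
\[
S(4C_2m)\le S(4C_2\mu_0)+C_p\,\eps\,S(m)+C_{p,\eps}\|H\|_{L^p(Q_t)}^p .
\]
Fix $\eps$ with $C_p\eps\le1/2$, absorb the middle term, and let $m\to\infty$. Since $S(\infty)$ is a multiple of $\int_X\Phi^{p/2}$ and $S(4C_2\mu_0)\le C\|H\|_{L^2(Q_t)}^p$, the claim follows.
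\end{proof}

We now include the elastic stress. For a function $w$ on $Q_T$ we write $w^*(x)=\sup_{0<t<T}w(x,t)$.

\begin{prop}\label{visco}
For every $\chi\in\mathcal A$, equation \eqref{mom} with initial data $u_0,v_0$ has a unique solution $u\in W^{1,2}(0,T;V)\cap W^{2,2}(0,T;V')$. There is a constant $K$, independent of $\chi$, such that $w=\frac12\CC e(u):e(u)$ satisfies
\begin{equation}\label{K}
\int_{\Omega_r(x)}w^*\le Kr^{d-1/2}\quad\text{for all }x\in\overline\Omega,\ r>0,\qquad\|w_t\|_{L^2(0,T;L^1(\Omega))}\le K .
\end{equation}
For every $p<\infty$, the norms $\|\nabla u_t\|_{L^p(Q_T)}$ and $\|w\|_{W^{1,p}(0,T;L^p(\Omega))}$ are bounded in terms of $p$, the data, and the modulus of continuity of $\chi$.
\end{prop}

\begin{proof}
Extend $g$ and the outer normal to Lipschitz fields on $\overline\Omega$, with the extension of $g$ vanishing on $\Gamma_D$. The divergence theorem then gives $\langle\mathcal L,\varphi\rangle=\int_\Omega(F_0:\nabla\varphi+f_1\cdot\varphi)$ with bounded $F_0$ and $f_1$. So $y=u_t-v_0$ must solve \eqref{lin} with $\beta=b(\chi)$ and
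\[
F=F_1-a(\chi)\,\CC\int_0^te(y)\,ds,\qquad F_1=F_0-b(\chi)\VV e(v_0)-a(\chi)\CC e(u_0+tv_0).
\]
The field $F_1$ is bounded independently of $\chi$.

Let $\|\cdot\|_t$ be the norm of $L^p(Q_t)$ for some $2\le p<\infty$, or the norm $\|\cdot\|_{\M,t}$. If $G$ vanishes at negative times, then $\|G(\cdot,\cdot-s)\|_t=\|G\|_{t-s}$. Hence Minkowski's inequality gives
\[
\Bigl\|\int_0^{\,\cdot}G\,ds\Bigr\|_t\le\int_0^t\|G\|_s\,ds .
\]
By \eqref{L2} and Propositions~\ref{morrey} and~\ref{Lp}, the differences of successive Picard iterates therefore satisfy $\|\nabla(y^{n+1}-y^n)\|_T\le C(CT)^n/n!$ in each of these norms. This gives a solution and the $L^p$ bounds. It also gives $\|\nabla u_t\|_{\M,T}\le C$ with $C$ independent of $\chi$. Uniqueness follows from the same inequality with $p=2$.

Finally,
\[
w^*\le C\Bigl(1+\int_0^T|\nabla u_t|^2dt\Bigr),\qquad|w_t|\le C\sqrt{w^*}\,|\nabla u_t| .
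\]
For $r\le r_0$ we cover $\Omega_r(x)\times(0,T)$ by at most $1+T/r^2$ cylinders of radius $r$ and obtain $\int_{\Omega_r(x)}w^*\le Cr^{\lambda-2}=Cr^{d-1/2}$. Larger radii are covered because $\Omega$ is bounded. The remaining bounds follow from H\"older's inequality.
\end{proof}

\section{The flow rule with a given strain}\label{s:flow}
In this section $w\ge0$ is a given function with $w(0)=w_0$ and $w\in W^{1,p}(0,T;L^p(\Omega))$ for all $p<\infty$. We write $G(s,w)=a'(s)w+\Psi'(s)$. By a strong solution of the flow rule we mean a function $\chi$ with values in $[0,1]$ and with the regularity \eqref{regchi}, such that $\chi(0)=\chi_0$ and, a.e.\ in $Q_T$,
\begin{equation}\label{kkt}
\chi_t\le0,\qquad\xi:=-\tau\chi_t+\Delta\chi-G(\chi,w)\ge0,\qquad\xi\chi_t=0 .
\end{equation}
These conditions are equivalent to \eqref{sys}$_2$. Given the two inequalities, the third condition is equivalent to $\int_{Q_T}\xi\chi_t\ge0$, that is, to
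\begin{equation}\label{lsc}
\tau\int_{Q_T}\chi_t^2+\tfrac12\|\nabla\chi(T)\|_2^2-\tfrac12\|\nabla\chi_0\|_2^2+\int_{Q_T}G(\chi,w)\chi_t\le0 .
\end{equation}
This form is stable under weak convergence in $W^{1,2}(0,T;W^{1,2}(\Omega))$, provided that $G(\chi,w)$ converges strongly in $L^2(Q_T)$.

\begin{prop}\label{flow}
The flow rule has a unique strong solution $\chi$, and $\chi\in\mathcal A$. Its norms in \eqref{regchi} are bounded in terms of the data and the norms of $w$ in $W^{1,p}(0,T;L^p(\Omega))$, $p<\infty$. If $w$ satisfies \eqref{K}, then
\begin{equation}\label{R}
\|\nabla\chi\|_{L^\infty(Q_T)}\le R,\qquad\|\chi(t)-\chi(s)\|_1\le R|t-s|^{1/2}\quad\text{for }s,t\in[0,T],
\end{equation}
where $R$ depends only on $K$ and the data.
\end{prop}

The proof occupies the rest of this section.

\subsection{Analysis of a time discrete model}
Let $h=T/n$ be so small that $\tau/h+\kappa>0$, and put $t_k=kh$, $w^k=w(t_k)$. For $s<0$ define $a(s)=a(0)$ and $\Psi(s)=\Psi(0)+\Psi'(0)s+\frac12\max\{\kappa,0\}s^2$. Starting from $\chi^0=\chi_0$, let $\chi^k$ minimize the strictly convex and coercive functional
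\[
\int_\Omega\Bigl(\frac\tau{2h}(\chi-\chi^{k-1})^2+\frac12|\nabla\chi|^2+a(\chi)w^k+\Psi(\chi)\Bigr)
\]
over $\{\chi\in W^{1,2}(\Omega):\chi\le\chi^{k-1}\}$. Replacing $\chi$ by its positive part does not increase the functional. Hence $0\le\chi^k\le\chi^{k-1}\le1$.

We recall the Lewy--Stampacchia inequality \cite{Tro87,AK19}. Let $A=1-\Delta$ with Neumann conditions, $p\ge2$, $\psi\in W^{2,p}_n$ and $\gamma\in L^p(\Omega)$. If $\chi\le\psi$ and $\langle A\chi-\gamma,\psi'-\chi\rangle\ge0$ for all $\psi'\le\psi$ in $W^{1,2}(\Omega)$, then $\min\{A\psi,\gamma\}\le A\chi\le\gamma$. By induction and elliptic regularity it follows that $\chi^k\in W^{2,p}_n$ for all $p<\infty$, and that
\begin{equation}\label{dkkt}
\zeta^k:=\frac{\chi^{k-1}-\chi^k}h\ge0,\qquad\xi^k:=\tau\zeta^k+\Delta\chi^k-G(\chi^k,w^k)\ge0,\qquad\xi^k\zeta^k=0 .
\end{equation}
We define $\xi^0$ by the same formula, with a constant $\zeta^0\ge0$ chosen so that $\xi^0\ge0$. For $\tau>0$ this is possible because $\Delta\chi_0$ and $w_0$ are bounded. For $\tau=0$ we take $\zeta^0=0$ and use \eqref{stable}.

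\subsubsection{Two-sided bounds}
Put $\varrho^k=-\tau\zeta^k-\Delta\chi^k=-\xi^k-G(\chi^k,w^k)$. Since $a'\ge0$, we have $\varrho^k\le L$.

On $\{\zeta^k>0\}$ we have $\varrho^k=-G(\chi^k,w^k)\ge-C(1+w^*)$. Almost everywhere on $\{\zeta^k=0\}$ we have $\Delta\chi^k=\Delta\chi^{k-1}$, so that $\varrho^k=-\Delta\chi^{k-1}\ge\varrho^{k-1}$ there. As $\varrho^0$ is bounded, induction gives
\begin{equation}\label{dLS}
-C(1+w^*)\le-\tau\zeta^k-\Delta\chi^k\le L\qquad\text{a.e.\ in }\Omega .
\end{equation}

\subsubsection{Bounds on the damage rate}
On $\{\zeta^k>0\}$ we have $\xi^k-\xi^{k-1}\le0$. Moreover $\partial_sG\ge\kappa$, because $a$ is convex. Subtracting the definitions of $\xi^k$ and $\xi^{k-1}$ we obtain
\begin{equation}\label{rate}
\tau\frac{\zeta^k-\zeta^{k-1}}h-\Delta\zeta^k+\kappa\zeta^k\le\gamma^k:=a'(1)\fint_{t_{k-1}}^{t_k}|w_t|\,dt\qquad\text{a.e.\ on }\{\zeta^k>0\}.
\end{equation}
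Multiply by $\zeta^k$ and sum over $k$. Using $\kappa>0$ if $\tau=0$, and the discrete Gronwall lemma if $\tau>0$, we find for small $h$
\begin{equation}\label{dH1}
h\sum_{k=1}^n\|\zeta^k\|_{W^{1,2}(\Omega)}^2\le C\bigl(1+\|w_t\|_{L^2(Q_T)}^2\bigr).
\end{equation}
Let $Z^k\in W^{2,2}_n$ solve \eqref{rate} with equality in all of $\Omega$, with $Z^0=\zeta^0$. Then $Z^k\ge0$, so $(\zeta^k-Z^k)_+$ vanishes outside $\{\zeta^k>0\}$. Testing the difference of the two relations with this function gives, by induction,
\begin{equation}\label{dZ}
0\le\zeta^k\le Z^k .
\end{equation}

\subsection{Passage to the limit}
By \eqref{dH1}, the piecewise affine interpolants of $\chi^k$ are bounded in $W^{1,2}(0,T;W^{1,2}(\Omega))$. By \eqref{dLS} and \eqref{dH1}, the piecewise constant interpolants are bounded in $L^2(0,T;W^{2,2}_n)$. Along a subsequence both converge to the same limit $\chi$, weakly in these spaces and a.e.\ in $Q_T$. The interpolants of $G(\chi^k,w^k)$ then converge to $G(\chi,w)$ in $L^2(Q_T)$.

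The two inequalities in \eqref{dkkt} pass to the limit. Next sum the identities $\int_\Omega\xi^k\zeta^k=0$ and use
\[
h\int_\Omega\zeta^k\Delta\chi^k\ge\tfrac12\|\nabla\chi^k\|_2^2-\tfrac12\|\nabla\chi^{k-1}\|_2^2 .
\]
Lower semicontinuity gives \eqref{lsc}. Thus \eqref{kkt} holds.

The functions $Z^k$ are the implicit Euler approximations of the solution of the linear problem
\begin{equation}\label{Z}
\tau Z_t-\Delta Z+\kappa Z=a'(1)|w_t|,\qquad\partial_nZ=0,\qquad\tau Z(0)=\tau\zeta^0,
\end{equation}
and their interpolants converge weakly to $Z$ in $L^2(Q_T)$. So \eqref{dLS} and \eqref{dZ} yield
\begin{equation}\label{LS}
-C(1+w^*)\le\tau\chi_t-\Delta\chi\le L,\qquad0\le-\chi_t\le Z .
\end{equation}
For $p>d$, parabolic or elliptic $L^p$ theory gives $Z\in L^p(0,T;W^{2,p}(\Omega))\subset L^p(0,T;L^\infty(\Omega))$. Since $w^*\in L^p(\Omega)$, \eqref{LS} gives the asserted bounds on $\chi_t$ in $L^p(0,T;L^\infty(\Omega))$ and on $\chi$ in $L^p(0,T;W^{2,p}_n)$.

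\subsection{The modulus of continuity}
The function $w$ satisfies \eqref{K} for some $K$, by H\"older's inequality. Integrate \eqref{Z} over $\Omega$. The resulting linear equation for $\int_\Omega Z$ gives $\|Z\|_{L^2(0,T;L^1(\Omega))}\le C(1+K)$. By \eqref{LS} this proves the second bound in \eqref{R}.

For the first bound, let $e^{s\Delta}$ be the Neumann heat semigroup. Its kernel is bounded by $C(1+s^{-d/2})e^{-c|x-x'|^2/s}$ \cite[Theorem 3.2.9]{Dav89}. It also satisfies $\|\nabla e^{s\Delta}\psi\|_\infty\le C(1+s^{-1/2})\|\psi\|_\infty$ \cite[Lemma 1.3]{Win10}. Suppose that $|\psi|\le1+w^*$. Summing the kernel bound over dyadic annuli and using \eqref{K}, we get $\|e^{s\Delta}\psi\|_\infty\le C(1+K)(1+s^{-1/4})$. By the semigroup property,
\[
\|\nabla e^{s\Delta}\psi\|_\infty\le C(1+K)(1+s^{-3/4}).
\]
By \eqref{LS}, the function $\varrho=(\tau\partial_t-\Delta+1)(\chi-\chi_0)$ satisfies $|\varrho|\le C(1+w^*)$. Duhamel's formula reads
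\[
\chi(t)-\chi_0=\int_0^{t/\tau}e^{-s}e^{s\Delta}\varrho(t-\tau s)\,ds,
\]
where $t/\tau=\infty$ if $\tau=0$. As $e^{-s}(1+s^{-3/4})$ is integrable on $(0,\infty)$, we obtain $\|\nabla\chi(t)\|_\infty\le C(1+K)$. This proves \eqref{R}.

By interpolation, \eqref{R} implies that $\chi$ is H\"older continuous on $\overline{Q_T}$, with a norm that depends only on $R$, $T$ and $\Omega$. Inequality \eqref{sub} holds for $t>0$ by \eqref{LS} and $\chi_t\le0$. It holds for $t<0$ by the choice of $L$. Since $\chi$ has no jump at $t=0$, we get \eqref{subw}. Thus $\chi\in\mathcal A$.

\subsection{Uniqueness for the flow rule}
Let $\chi_1,\chi_2$ be strong solutions and put $\delta=\chi_1-\chi_2$. By \eqref{kkt}, $(\xi_1-\xi_2)\delta_t\ge0$. Write $G(\chi_1,w)-G(\chi_2,w)=\nu\delta$, where
\[
\nu=\int_0^1\partial_sG(\chi_2+\theta\delta,w)\,d\theta\ge\kappa .
\]
By \eqref{regchi}, $\nu_t\in L^1(0,T;L^d(\Omega))$. Therefore
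\[
\tau\|\delta_t\|_2^2+\frac12\frac d{dt}\int_\Omega(|\nabla\delta|^2+\nu\delta^2)\le\frac12\int_\Omega\nu_t\delta^2\le C\|\nu_t\|_d\|\delta\|_{W^{1,2}}^2 .
\]
If $\kappa>0$, Gronwall's lemma gives $\delta=0$. If $\kappa\le0$, then $\tau>0$, and we use in addition that for every $C'>0$
\begin{equation}\label{l2t}
C'\|\delta(t)\|_2^2\le\tau\int_0^t\|\delta_t\|_2^2+\frac{C'^2}\tau\int_0^t\|\delta\|_2^2 .
\end{equation}
This completes the proof of Proposition~\ref{flow}.\qed

\section{Proof of Theorem~\ref{main}}
\subsection{Existence of a strong solution}\label{s:ex}
Let $K$ be the constant from Proposition~\ref{visco}. Let $R\ge\|\nabla\chi_0\|_\infty$ be the corresponding constant from Proposition~\ref{flow}. Both depend only on the data. Define
\[
\mathcal K=\{\chi\in\mathcal A:\chi\text{ satisfies }\eqref{R}\}\subset C(\overline{Q_T}).
\]
This set is convex, and it contains the time independent function $\chi_0$. It is equicontinuous and closed, hence compact.

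Given $\chi\in\mathcal K$, let $u$ and $w$ be as in Proposition~\ref{visco}, and let $\mathcal T\chi$ be the strong solution of the flow rule for this $w$. Because $K$ does not depend on $\chi$, Proposition~\ref{flow} shows that $\mathcal T(\mathcal K)\subset\mathcal K$. Because $\mathcal K$ is equicontinuous, the norms of $w$ in $W^{1,p}(0,T;L^p(\Omega))$ and of $\mathcal T\chi$ in \eqref{regchi} are bounded uniformly on $\mathcal K$.

To see that $\mathcal T$ is continuous, let $\chi_n\to\chi$ in $\mathcal K$. Test the difference of the momentum equations with $\partial_t(u_n-u)$ and apply Gronwall's lemma. This gives
\[
\|u_n-u\|_{W^{1,2}(0,T;V)}\le C\|\chi_n-\chi\|_{L^\infty(Q_T)} .
\]
Hence $w_n\to w$ in $L^1(Q_T)$, and by the uniform bounds also in $L^2(Q_T)$. Every limit point of $\mathcal T\chi_n$ has the regularity \eqref{regchi} and satisfies \eqref{lsc} and the two inequalities in \eqref{kkt}. So it equals $\mathcal T\chi$ by uniqueness.

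Schauder's theorem gives a fixed point $\chi\in\mathcal K$. The corresponding pair $(u,\chi)$ satisfies \eqref{mom}, \eqref{kkt}, \eqref{regchi} and $\nabla u_t\in L^p(Q_T)$ for all $p<\infty$.

\subsection{Time regularity of the velocity and the energy identity}\label{s:time}
With this $\chi$ fixed, \eqref{mom} is a linear problem with a unique solution. We test its Galerkin approximations with $u_{tt}$. For
\[
\mathcal H=\int_\Omega\bigl(\tfrac12b(\chi)\VV e(u_t)+a(\chi)\CC e(u)\bigr):e(u_t)-\int_{\Gamma_N}g\cdot u_t
\]
this gives
\[
\tfrac12\|u_{tt}\|_2^2+\frac{d\mathcal H}{dt}\le C\bigl(1+\|\chi_t\|_\infty\bigr)\bigl(1+\|u\|_V^2+\|u_t\|_V^2\bigr).
\]
The basic energy estimate bounds $u$ in $L^\infty(0,T;V)$ and $u_t$ in $L^\infty(0,T;L^2(\Omega))$. Hence $\mathcal H\ge c\|u_t\|_V^2-C$ by Korn's inequality. Since $\chi_t\in L^1(0,T;L^\infty(\Omega))$, Gronwall's lemma gives \eqref{regu}. In particular $\dvr\Sigma=u_{tt}-f\in L^2(Q_T)$.

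Test \eqref{mom} with $u_t$ and add the integral of $\xi\chi_t=0$. By the chain rule we obtain \eqref{en} with equality for every $t$. Inequality \eqref{vi} follows from $\xi\ge0$. So $(u,\chi)$ is a weak solution with the properties $(i)$ and $(ii)$.

\subsection{The relative energy inequality}\label{s:rel}
Let $(u,\chi)$ be any weak solution for the parameter $\tau$. Let $(\widetilde u,\tc)$ be the strong solution constructed above for a parameter $\widetilde\tau$ and the same data. We assume that $\widetilde\tau=\tau$, or that $\widetilde\tau=0$ and Assumption~\ref{ass} holds for this value. Put
\[
\delta=\chi-\tc,\qquad\te=e(\widetilde u),\qquad\tw=\tfrac12\CC\te:\te,\qquad D=e(u-\widetilde u).
\]
We also define
\[
E(t,\psi)=\int_\Omega\bigl(\tfrac12|\nabla\psi|^2+a(\psi)w(t)+\Psi(\psi)\bigr),\qquad\Lambda=-\Delta\tc+G(\tc,\tw)=-\widetilde\tau\tc_t-\widetilde\xi .
\]
Note that $E$ is formed with the energy density $w\in W^{1,1}(0,T;L^1(\Omega))$ of the weak solution. We collect four relations, each valid for a.e.\ $t$.

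First, $u_t$ is an admissible test function in \eqref{mom}. Subtracting the resulting identity from \eqref{en} gives
\begin{equation}\label{r1}
E(t,\chi(t))+\tau\int_{Q_t}\chi_t^2\le E(0,\chi_0)+\int_{Q_t}a(\chi)w_t .
\end{equation}
Second, $\tc_t\in L^2(0,T;W^{1,2}\cap L^\infty)$, so the chain rule gives
\begin{equation}\label{r2}
E(t,\tc(t))=E(0,\chi_0)+\int_{Q_t}\bigl(a(\tc)w_t+\nabla\tc\cdot\nabla\tc_t+G(\tc,w)\tc_t\bigr).
\end{equation}
Third, we take $\psi=-\tc_t$ in \eqref{vi}:
\begin{equation}\label{r3}
0\le\int_{Q_t}\bigl(\tau\chi_t\tc_t+\nabla\chi\cdot\nabla\tc_t+G(\chi,w)\tc_t\bigr).
\end{equation}
Fourth, $\Lambda\in W^{1,2}(0,T;W^{1,2}(\Omega)')$, with
\[
\langle\Lambda_t,\delta\rangle=\int_\Omega\Bigl(\nabla\tc_t\cdot\nabla\delta+\bigl(a''(\tc)\tw+\Psi''(\tc)\bigr)\tc_t\delta+a'(\tc)\tw_t\delta\Bigr),
\]
and we claim that
\begin{equation}\label{r4}
\langle\Lambda(t),\delta(t)\rangle\ge\int_0^t\langle\Lambda_t,\delta\rangle-\widetilde\tau\int_{Q_t}\tc_t(\chi_t-\tc_t).
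\end{equation}
To prove this, let $\chi^\eps(t)=\fint_{t-\eps}^t\chi\,ds$. This function is Lipschitz in time with values in $W^{1,2}(\Omega)$, it is nonincreasing, and $\chi^\eps(0)=\chi_0$. By \eqref{kkt},
\[
\Lambda\,(\chi^\eps_t-\tc_t)=-\widetilde\tau\tc_t(\chi^\eps_t-\tc_t)-\widetilde\xi\chi^\eps_t\ge-\widetilde\tau\tc_t(\chi^\eps_t-\tc_t).
\]
The product rule thus gives \eqref{r4} with $\chi^\eps$ in place of $\chi$. We let $\eps\to0$. The last term is present only if $\widetilde\tau=\tau>0$, and then $\chi^\eps_t\to\chi_t$ in $L^2(Q_T)$.

Define the relative energy
\[
\mathcal R(t)=E(t,\chi(t))-E(t,\tc(t))-\langle\Lambda(t),\delta(t)\rangle .
\]
When we combine \eqref{r1}--\eqref{r4}, the terms containing $\nabla\tc_t$ cancel, and we obtain
\begin{equation}\label{rel}
\mathcal R(t)+\int_{Q_t}\bigl(\tau\chi_t^2-(\tau+\widetilde\tau)\chi_t\tc_t+\widetilde\tau\tc_t^2\bigr)\le\int_{Q_t}\mathcal J,
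\end{equation}
where
\begin{align*}
\mathcal J={}&\bigl(a(\chi)-a(\tc)\bigr)w_t-a'(\tc)\tw_t\delta\\
&+\Bigl[\bigl(a'(\chi)-a'(\tc)\bigr)w-a''(\tc)\tw\delta+\Psi'(\chi)-\Psi'(\tc)-\Psi''(\tc)\delta\Bigr]\tc_t .
\end{align*}

\subsection{Uniqueness and the limit of vanishing damage viscosity}\label{s:un}
Fix $p=d+1$, so that $\|\delta\psi\|_2\le C\|\psi\|_p\|\delta\|_{W^{1,2}}$. We have $\te\in L^\infty(0,T;L^p(\Omega))$, and
\[
m=1+\|\tc_t\|_\infty+\|\te_t\|_p^2\in L^1(0,T),\qquad Y=\|D\|_2^2+\|\delta\|_{W^{1,2}}^2\in L^\infty(0,T).
\]
Test the difference of the momentum equations with $u_t-\widetilde u_t$. Since $a$ and $b$ are Lipschitz,
\[
\|(u_t-\widetilde u_t)(t)\|_2^2+\int_{Q_t}|D_t|^2\le C\int_{Q_t}\bigl(|D|+|\delta|(|\te|+|\te_t|)\bigr)|D_t| .
\]
Young's inequality and $D(0)=0$ give
\begin{equation}\label{du}
\|(u_t-\widetilde u_t)(t)\|_2^2+\|D(t)\|_2^2+\int_{Q_t}|D_t|^2\le C\int_0^tmY .
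\end{equation}

Next we use
\[
|w-\tw|\le C(|D|^2+|D||\te|),\qquad|w_t-\tw_t|\le C(|D||D_t|+|\te||D_t|+|D||\te_t|).
\]
Taylor's formula and $|\delta|\le1$ yield
\begin{align*}
|\mathcal J|&\le C\bigl(|\delta||w_t-\tw_t|+\delta^2|\tw_t|\bigr)+C\bigl(|\delta||w-\tw|+\delta^2(1+\tw)\bigr)|\tc_t|\\
&\le C|D_t|^2+C\delta^2|\te_t|^2+C(1+|\tc_t|)\bigl(|D|^2+\delta^2(1+|\te|^2)\bigr).
\end{align*}
Together with \eqref{du} this gives $\int_{Q_t}\mathcal J\le C\int_0^tmY$.

For a lower bound on $\mathcal R$ we write
\begin{align*}
\mathcal R=\int_\Omega\Bigl(&\tfrac12|\nabla\delta|^2+\Psi(\chi)-\Psi(\tc)-\Psi'(\tc)\delta\\
&+\bigl(a(\chi)-a(\tc)-a'(\tc)\delta\bigr)\tw+\bigl(a(\chi)-a(\tc)\bigr)(w-\tw)\Bigr).
\end{align*}
Since $a$ is convex, for every $\eps>0$
\begin{equation}\label{coer}
\mathcal R\ge\tfrac12\|\nabla\delta\|_2^2+\tfrac\kappa2\|\delta\|_2^2-\eps\|\delta\|_{W^{1,2}}^2-C_\eps\|D\|_2^2 .
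\end{equation}

Let $\widetilde\tau=\tau$. The integrand on the left of \eqref{rel} is then $\tau\delta_t^2$. We combine \eqref{rel}, \eqref{du} and \eqref{coer}, and we use \eqref{l2t} if $\kappa\le0$. The result is $Y(t)\le C\int_0^tmY$ for a.e.\ $t$. By Gronwall's lemma $Y=0$, and \eqref{du} gives $u=\widetilde u$. So every weak solution coincides with the strong one.

Finally let $\widetilde\tau=0$, so that $\kappa>0$. The integrand on the left of \eqref{rel} is now $\tau(\chi_t^2-\chi_t\tc_t)\ge-\frac\tau4\tc_t^2$. Hence
\[
Y(t)\le C\int_0^tmY+C\tau\|\tc_t\|_{L^2(Q_T)}^2,
\]
where $C$ and $m$ depend only on the data and on $(\widetilde u,\tc)$, and not on $\tau$. Gronwall's lemma gives $Y\le C\tau$. With \eqref{du} and Korn's inequality this proves $(iii)$.

\subsection{Summary of the proof of Theorem~\ref{main}}
\begin{itemize}
\item Section~\ref{s:ex} constructs a solution with the regularity \eqref{regchi} and with $\nabla u_t\in L^p(Q_T)$. It exists on all of $(0,T)$ because the constant in Proposition~\ref{morrey} does not depend on the phase field.
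\item Section~\ref{s:time} proves the rest of \eqref{regu} and the items $(i)$ and $(ii)$.
\item Sections~\ref{s:rel} and~\ref{s:un} prove uniqueness in the class of Definition~\ref{DefRef} and item $(iii)$.\qed
\end{itemize}
\makeatletter
\AtEndDocument{\immediate\write\@auxout{\string\global\string\@namedef{r@DefRef}{\string\@nameuse{r@def}}}}
\makeatother

\end{document}
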